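\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\T}{\Upsilon}
\newcommand{\ls}{\lambda^*}
\newcommand{\hr}{\widehat\rho}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sub}[2]{{#1}_{\downarrow #2}}

\title{Random Trees and the Strong Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree is grown one vertex at a time, and the parent of each newcomer
is drawn with probability proportional to a function $w$ of its degree.
Rudas, T\'oth and Valk\'o found the almost sure limit of this tree
around a uniformly chosen vertex, under one condition on $w$. They
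deduced it from Nerman's ratio theorem for general branching processes.

We give a short direct proof under the same condition. The only
probabilistic limit theorem it uses is the strong law of large numbers
for i.i.d.\ variables. If vertices are discounted by their birth times,
at a rate below the Malthusian parameter, then the size of the tree
satisfies an approximate convolution equation along almost every path.
A maximum principle for this equation gives the limit.
\end{abstract}

\section{Introduction}

In a preferential attachment tree, the chance that a vertex receives
the next child depends on how many children it already has. Barab\'asi
and Albert \cite{BA} took this dependence to be linear, and the
limiting degree distribution in that case was established in
\cite{BRST} and \cite{Mori}. Rudas, T\'oth and Valk\'o \cite{RTV}
allowed any weight function $w$ satisfying condition \eqref{M} below.
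They proved almost sure convergence of the distribution of the subtree
under a uniformly chosen vertex, the fringe distribution of Aldous
\cite{Aldous}. The limits for the degree and for the subtrees under the
ancestors of that vertex follow from this.

The convergence in \cite{RTV} comes from a quoted result, Theorem 6.3
of Nerman \cite{Nerman} together with its extension in Section 7 of
that paper. Nerman's theory draws on the renewal theorem, a martingale
attached to the coming generation, and laws of large numbers along
lattices of times combined with truncation. The survey \cite{HJ} also
rests on this theory (see also \cite{JN}), and we know of no other
route that needs only \eqref{M}. Other methods assume more. Choi,
Sethuraman and Venkataramani \cite{CSV} obtain the degree distribution
for $w(k)=o(k)$ by fluid limits and quasi-compact semigroups. The
general strong law of Bansaye, Berah and Cloez \cite{BBC} requires an
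$L\log L$ condition and quantitative convergence of the mean semigroup.

We prove both theorems of \cite{RTV} in full, without quoting anything
from the theory of branching processes or from renewal theory. No
martingale is used, no moment beyond the first, and no preliminary
estimate of the growth rate.

The method is as follows. Run the tree in continuous time, fix a
suitable $\beta$ \emph{below} the Malthusian parameter $\ls$, and give
a vertex born at time $\sigma$ the mass $e^{-\beta\sigma}$. Let $S(t)$
be the mass born by time $t$. Every vertex except the root is somebody's
child, so the law of large numbers, applied to the vertices in order of
birth, gives
\[
S(t)\sim\int_0^\infty S(t-u)\,q(u)\dd u ,
\]
where $q$ is the discounted intensity of births. The discount makes $q$
integrable, and $S(t-u)/S(t)\le1$. Dominated convergence therefore takes
the place of all tail estimates, and a short argument gives
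$S(t-h)/S(t)\to e^{-(\ls-\beta)h}$. This determines the ages of the
vertices. The same law of large numbers then determines their subtrees.

Several ingredients are borrowed. The continuous time model is that of
\cite{RTV}, and such embeddings go back to Athreya and Karlin
\cite{AKarlin}. Listing individuals by birth time, and exploiting an
exponent below $\ls$, both occur in \cite{Nerman}. For Bellman--Harris
processes, convergence of the age distribution was proved directly by
Athreya and Kaplan \cite{AKaplan} and, under a first moment alone, by
Kuczek \cite{Kuczek}. Our Lemma \ref{lem:mean} combines Abel summation
with the usual proof of the Glivenko--Cantelli theorem. Lemma
\ref{lem:ratio} is an elementary Mercerian theorem of the type of Drasin
and Shea \cite{DS}, and we prove it by the extremal subsequence device
of Erd\H os, Feller and Pollard \cite{EFP}. Our contribution is the
reduction of the whole problem to these elementary facts through the
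pathwise equation for $S$.

Sections \ref{sec:notation} and \ref{sec:model} fix the notation and the
model, and Section \ref{sec:results} states the theorems. Section
\ref{sec:branching} contains four lemmas, from which the theorems are
derived in Section \ref{sec:proofs}. The last section records what the
argument says about the size of the tree.

\section{Trees: terminology and notation}
\label{sec:notation}

\subsection{Vertices and subtrees}

We mostly keep the notation of \cite{RTV}. Let $\cN$ be the set of
finite words in the positive integers. The empty word $\emptyset$ is the
root, $|x|$ is the length of $x$, and $xk$ is the $k$th child of $x$. A
\emph{tree} is a set $G\subset\cN$ containing $\emptyset$ such that
$xk\in G$ implies $x\in G$ and $xj\in G$ for $1\le j<k$. The finite trees
form a countable set $\cG$. For $x\in G$, let $\deg(x,G)$ be the number
of children of $x$ in $G$, and let
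\[
\sub Gx:=\{y:xy\in G\}
\]
be the subtree under $x$. If $|x|\ge k$, we split $x$ as
$x^{(k)}\sub xk$, where $\sub xk$ consists of the last $k$ letters. Thus
$x^{(k)}$ is the $k$th ancestor of $x$.

A \emph{history} of $G\in\cG$ is a chain of trees
$\{\emptyset\}=G_0\subset G_1\subset\dots\subset G_n=G$ in which each
step adds one vertex. Histories are the same thing as the historical
orderings of \cite{RTV}.

\subsection{Distributions on trees}

A probability measure $\pi$ on $\cG$ is \emph{steady} if
\begin{equation}\label{steady}
\sum_{H\in\cG}\pi(H)\,
\bigl|\{x\in H:|x|=1,\ \sub Hx=G\}\bigr|=\pi(G)
\qquad\text{for all }G\in\cG .
\end{equation}

\section{The model}
\label{sec:model}

\subsection{Discrete time}

Fix $w:\N\to(0,\infty)$, where $\N=\{0,1,\dots\}$. If the tree $G'$
arises from $G$ by giving $x\in G$ one more child, put
$Q(G,G'):=w(\deg(x,G))$. Let $W(G):=\sum_{x\in G}w(\deg(x,G))$. The
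discrete time tree starts from $\{\emptyset\}$ and moves from $G$ to
$G'$ with probability $Q(G,G')/W(G)$.

\subsection{Continuous time}

Let $0=\tau_0<\tau_1<\tau_2<\cdots$ have independent exponential gaps,
with $\tau_{k+1}-\tau_k$ of rate $w(k)$. Let $\rho$ be the sum of the
densities of $\tau_1,\tau_2,\dots$. It is positive on $(0,\infty)$, and
for $\lambda>0$
\begin{equation}\label{rho}
\hr(\lambda):=\int_0^\infty e^{-\lambda u}\rho(u)\dd u
=\E\sum_{k\ge1}e^{-\lambda\tau_k}
=\sum_{k\ge1}\prod_{i=0}^{k-1}\frac{w(i)}{\lambda+w(i)} .
\end{equation}
(In the arXiv version of \cite{RTV} the last series is misprinted as
starting from $0$.) Our only assumption is that
\begin{equation}\label{M}\tag{M}
1<\hr(\beta)<\infty\qquad\text{for some }\beta>0 .
\end{equation}
Since $\hr$ is monotone, this is the condition
$\lim_{\lambda\searrow\underline\lambda}\hr(\lambda)>1$ of \cite{RTV},
where $\underline\lambda=\inf\{\lambda>0:\hr(\lambda)<\infty\}$. We fix
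such a $\beta$. On $[\beta,\infty)$ the function $\hr$ is continuous and
decreases strictly to $0$. Hence $\hr(\ls)=1$ for a unique $\ls$, the
\emph{Malthusian parameter}, and $\ls>\beta$.

Give the words $x\in\cN$ independent copies
$\omega_x=(\tau_{x,k})_{k\ge1}$ of $(\tau_k)_{k\ge1}$, with
$\tau_{\emptyset,k}=\tau_k$. Define the birth times and the tree at time
$t\ge0$ by
\[
\sigma_\emptyset:=0,\qquad \sigma_{xk}:=\sigma_x+\tau_{x,k},\qquad
\T(t):=\{x:\sigma_x\le t\}.
\]
For $\lambda>\ls$, summing over generations gives
$\E\sum_x e^{-\lambda\sigma_x}=\sum_{n\ge0}\hr(\lambda)^n<\infty$. So
almost surely every $\T(t)$ is finite. The birth times are almost surely
distinct, since the gaps are independent and have densities. We may
therefore list all words in order of birth as $\eta_0,\eta_1,\dots$,
with birth times $0=T_0<T_1<\cdots\to\infty$.

By lack of memory, $\T(t)$ is the Markov chain on $\cG$ with jump rates
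$Q$. Its jump chain $\T(T_n)$ is the discrete time tree, so the theorems
below hold for that tree as well.

\section{Results}
\label{sec:results}

The following are Theorems 1 and 2 of \cite{RTV}.

\begin{theorem}\label{thm:1}
Assume \eqref{M}. Almost surely, for every bounded $\varphi:\cG\to\R$,
\[
\lim_{t\to\infty}\frac1{|\T(t)|}\sum_{x\in\T(t)}
\varphi\bigl(\sub{\T(t)}x\bigr)
=\ls\int_0^\infty e^{-\ls s}\,\E\,\varphi(\T(s))\dd s .
\]
\end{theorem}

To make the limit explicit, put
\begin{align*}
p_w(k)&:=\frac{\ls}{\ls+w(k)}\prod_{i=0}^{k-1}\frac{w(i)}{\ls+w(i)},\\
\pi_w(G)&:=\frac{\ls}{\ls+W(G)}\sum_{(G_0,\dots,G_n)}\
\prod_{i=0}^{n-1}\frac{Q(G_i,G_{i+1})}{\ls+W(G_i)},
\end{align*}
where $n=|G|-1$ and the sum runs over the histories of $G$.

\begin{theorem}\label{thm:2}
Assume \eqref{M}. Let $k\in\N$ and $G\in\cG$. Almost surely, as
$t\to\infty$, the proportion of vertices $x\in\T(t)$
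\begin{enumerate}
\item[(a)] with $\deg(x,\T(t))=k$ tends to $p_w(k)$;
\item[(b)] with $\sub{\T(t)}x=G$ tends to $\pi_w(G)$;
\item[(c)] with $|x|\ge k$ and
$\bigl(\sub{\T(t)}{x^{(k)}},\sub xk\bigr)=(G,v)$ tends to $\pi_w(G)$,
for each $v\in G$ with $|v|=k$.
\end{enumerate}
Both $p_w$ and $\pi_w$ are probability distributions, and $\pi_w$ is
steady.
\end{theorem}

\section{The discounted branching process}
\label{sec:branching}

Call $a_n:=e^{-\beta T_n}$ the \emph{mass} of $\eta_n$, and put
\[
S(t):=\sum_{n:\,T_n\le t}a_n\qquad(t\in\R).
\]
A random variable $Y$ is \emph{local} if it is a function of
$(\omega_y)_{|y|<d}$ for some fixed $d\ge1$. We write $Y_n$ for the same
function of $(\omega_{\eta_ny})_{|y|<d}$. This is the value of $Y$ when
$\eta_n$ is regarded as the root.

\subsection{The strong law in order of birth}

\begin{lemma}\label{lem:slln}
If $Y$ is local and integrable, then $\frac1n\sum_{j<n}Y_j\to\E Y$
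almost surely.
\end{lemma}

\begin{proof}
Fix $r\in\{0,\dots,d-1\}$, and list the words of
$\cN_r:=\{x:|x|\equiv r \pmod d\}$ in order of birth as
$\zeta_1,\zeta_2,\dots$. The blocks $B_x:=(\omega_{xy})_{|y|<d}$ with
$x\in\cN_r$ do not overlap. So they are i.i.d., and they are independent
of $B_*:=(\omega_y)_{|y|<r}$.

The birth time of $x\in\cN_r$ is determined by $B_*$ and the blocks of
the proper ancestors of $x$ in $\cN_r$. Moreover, $\zeta_j$ is the first
born of those words in $\cN_r\setminus\{\zeta_1,\dots,\zeta_{j-1}\}$
whose proper ancestors in $\cN_r$ all lie in
$\{\zeta_1,\dots,\zeta_{j-1}\}$. By induction, for distinct
$x_1,\dots,x_j\in\cN_r$, the event $\{\zeta_1=x_1,\dots,\zeta_j=x_j\}$ is
determined by $(B_*,B_{x_1},\dots,B_{x_{j-1}})$. This vector is
independent of $B_{x_j}$. Summing over $x_1,\dots,x_j$ shows that
$B_{\zeta_j}$ has the law of $(\omega_y)_{|y|<d}$ and is independent of
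$(B_{\zeta_1},\dots,B_{\zeta_{j-1}})$.

By Kolmogorov's strong law, the averages of $Y$ along
$\zeta_1,\zeta_2,\dots$ tend to $\E Y$. The sequence $(Y_j)$ interleaves
these $d$ sequences, one for each $r$, so its averages have the same
limit.
\end{proof}

To bring in the masses we sum by parts. For real numbers $y_j$ with
partial sums $D_n=y_N+\dots+y_n$,
\begin{equation}\label{abel}
\sum_{j=N}^na_jy_j=\sum_{j=N}^{n-1}(a_j-a_{j+1})D_j+a_nD_n .
\end{equation}
The masses decrease, so all coefficients on the right are positive. We
use this path by path, so the dependence between the masses and the
$y_j$ does not matter.

\begin{lemma}\label{lem:div}
Almost surely, $S(t)\to\infty$.
\end{lemma}

\begin{proof}
Take $Y=\sum_{k\ge1}e^{-\beta\tau_k}$, whose mean $\hr(\beta)$ is finite
and exceeds $1$. By Lemma \ref{lem:slln} the sums $\sum_{j<n}(Y_j-1)$
tend to $+\infty$, so they attain their minimum at some $n=N\ge0$. Then
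$\sum_{j=N}^n(Y_j-1)\ge0$ for all $n\ge N$, and \eqref{abel} gives the
first inequality in
\[
\sum_{j\ge N}a_j\ \le\ \sum_{j\ge N}a_jY_j\ \le\ \sum_{j>N}a_j .
\]
The second holds because $a_jY_j$ is the total mass of the children of
$\eta_j$, all of whom are born after $\eta_j$. Since $a_N>0$, the series
$\sum_ja_j$ diverges.
\end{proof}

Next we let the score of a vertex depend on its age.

\begin{lemma}\label{lem:mean}
Let $(\Phi(s))_{s\ge0}$ be a nonnegative process determined by
$(\omega_y)_{|y|<d}$ for some $d$. Suppose that it is nondecreasing or
that it is nonincreasing, that $\E\sup_s\Phi(s)<\infty$, and that
$m(s):=\E\Phi(s)$ is continuous. Then almost surely, as $t\to\infty$,
\begin{equation}\label{mean}
\sum_{T_n\le t}a_n\Phi_n(t-T_n)=\sum_{T_n\le t}a_n\,m(t-T_n)+o(S(t)).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\Phi$ and $m$ to $s=\infty$ by taking limits; then
$m(\infty)=\E\Phi(\infty)$. First fix $s\in[0,\infty]$ and put
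$y_j=\Phi_j(s)-m(s)$. By Lemma \ref{lem:slln}, for every $\delta>0$
there is a random $C<\infty$ with $|y_0+\dots+y_n|\le C+\delta(n+1)$ for
all $n$. By \eqref{abel},
\[
\Bigl|\sum_{j\le n}a_jy_j\Bigr|\le C+\delta\sum_{j\le n}a_j .
\]
Subtracting two such sums and using Lemma \ref{lem:div}, we get
\begin{equation}\label{interval}
\sum_{n\in I}a_n\bigl(\Phi_n(s)-m(s)\bigr)=o(S(t)),
\end{equation}
uniformly over intervals of integers $I\subset\{n:T_n\le t\}$.

Given $\varepsilon>0$, choose $0=s_0<\dots<s_l=\infty$ with
$|m(s_{i+1})-m(s_i)|\le\varepsilon$ for all $i$. The indices $n$ with
$s_i\le t-T_n<s_{i+1}$ form an interval. If $\Phi$ is nondecreasing,
they satisfy
\[
\Phi_n(s_i)-m(s_i)-\varepsilon
\ \le\ \Phi_n(t-T_n)-m(t-T_n)
\ \le\ \Phi_n(s_{i+1})-m(s_{i+1})+\varepsilon .
\]
If $\Phi$ is nonincreasing, exchange $s_i$ and $s_{i+1}$ in these
bounds. Multiply by $a_n$, sum, and apply \eqref{interval} to each of the
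$l$ intervals. The two sums in \eqref{mean} then differ by at most
$\varepsilon S(t)+o(S(t))$. Let $\varepsilon\to0$ along a sequence.
\end{proof}

\subsection{The convolution equation}

The last lemma is deterministic.

\begin{lemma}\label{lem:ratio}
Let $q$ be positive and integrable on $(0,\infty)$, and let $\gamma>0$
satisfy $\int_0^\infty e^{-\gamma u}q(u)\dd u=1$. Let
$S:\R\to[0,\infty)$ be nondecreasing and not identically zero, with
\begin{equation}\label{conv}
\int_0^\infty S(t-u)\,q(u)\dd u=(1+o(1))\,S(t)\qquad(t\to\infty).
\end{equation}
Then $S(t-h)/S(t)\to e^{-\gamma h}$ for every $h>0$.
\end{lemma}

\begin{proof}
The ratios multiply, so we may assume that $h$ is small enough that
$\int_0^hq<1$. Let $c\in[0,1]$ be either the upper or the lower limit of
$S(t-h)/S(t)$, attained along $t_n\to\infty$. By Helly's selection
theorem we may assume that $S(t_n-s)/S(t_n)$ converges for every
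$s\ge0$. The limit $f(s)$ is nonincreasing, with $f(0)=1$ and $f(h)=c$.
Apply \eqref{conv} at $t=t_n-s$ and divide by $S(t_n)$. Dominated
convergence gives
\begin{equation}\label{harm}
f(s)=\int_0^\infty f(s+u)\,q(u)\dd u\qquad(s\ge0).
\end{equation}
In particular $1\le\int_0^hq+c\int_h^\infty q$, so $c>0$. Write
$c=e^{-\theta h}$ with $\theta\ge0$.

The function $g(s):=f(s+h)-cf(s)$ also satisfies \eqref{harm}, and
$g(0)=0$. By the choice of $c$, we have $g\le0$ everywhere in the case
of the upper limit, and $g\ge0$ everywhere in the case of the lower
limit. As $q>0$, the equation at $s=0$ forces $g=0$ almost everywhere.
The equation at a general $s$ then gives $g(s)=0$.

Thus $\psi(s):=e^{\theta s}f(s)$ has period $h$. It is positive and
bounded, and \eqref{harm} reads
$\psi(s)=\int_0^\infty\psi(s+u)e^{-\theta u}q(u)\dd u$. Integrating over
$s\in[0,h]$ and cancelling $\int_0^h\psi$, we find
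$\int_0^\infty e^{-\theta u}q(u)\dd u=1$. Hence $\theta=\gamma$, and the
upper and lower limits both equal $e^{-\gamma h}$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

Let $U$ be an exponential time of rate $\ls$, independent of the tree,
and let $\pi$ be the law of $\T(U)$. This is a probability measure on
$\cG$, and the limit claimed in Theorem \ref{thm:1} is
$\sum_G\varphi(G)\pi(G)$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We apply Lemma \ref{lem:mean} first to children and then to subtrees.

\emph{Children.} Put $q(u):=e^{-\beta u}\rho(u)$ and
$\gamma:=\ls-\beta$. Then $\int_0^\infty q=\hr(\beta)<\infty$ and
$\int_0^\infty e^{-\gamma u}q(u)\dd u=\hr(\ls)=1$. Take
\[
\Phi(s)=\sum_{k\ge1}e^{-\beta\tau_k}\ind\{\tau_k\le s\},
\qquad m(s)=\int_0^sq(u)\dd u .
\]
The left side of \eqref{mean} is the mass of all children born by time
$t$, which is $S(t)-1$. The sum on the right is
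$\int_0^\infty S(t-u)q(u)\dd u$. Since $S(t)\to\infty$, relation
\eqref{conv} holds almost surely. Now consider the distribution of ages,
weighted by mass:
\[
\alpha_t:=\frac1{S(t)}\sum_{T_n\le t}a_n\,\delta_{t-T_n}.
\]
By Lemma \ref{lem:ratio},
$\alpha_t([h,\infty))=S(t-h)/S(t)\to e^{-\gamma h}$ for all $h>0$. So
almost surely $\alpha_t$ converges weakly to the exponential law of rate
$\gamma$.

\emph{Subtrees.} For $\cA\subset\cG$, let $Z_t(\cA)$ be the number of
$x\in\T(t)$ with $\sub{\T(t)}x\in\cA$. Fix $G\in\cG$, let $\cA$ be one
of the three families
\[
\{H:H\subseteq G\},\qquad\{H:H\subsetneq G\},\qquad\cG,
\]
and take $\Phi(s)=e^{-\beta s}\ind\{\T(s)\in\cA\}$. This process is
bounded and nonincreasing. It depends only on $(\omega_y)_{y\in G}$,
because the first vertex born outside $G$ is a child of a vertex of $G$.
Its mean $m$ is continuous, because $\T$ almost surely does not jump at
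a given time. Since
\[
a_n\Phi_n(t-T_n)=e^{-\beta t}\,\ind\{\sub{\T(t)}{\eta_n}\in\cA\},
\]
Lemma \ref{lem:mean} and the weak convergence of $\alpha_t$ give, almost
surely,
\begin{equation}\label{count}
\frac{Z_t(\cA)}{e^{\beta t}S(t)}=\int m\dd\alpha_t+o(1)
\longrightarrow
\gamma\int_0^\infty e^{-\ls s}\,\Pb(\T(s)\in\cA)\dd s
=\frac{\gamma}{\ls}\,\pi(\cA).
\end{equation}
Subtract the second case from the first and divide by the third:
\[
\pi_t(G):=\frac{Z_t(\{G\})}{|\T(t)|}\longrightarrow\pi(G).
\]
As $\cG$ is countable, this holds almost surely for all $G$ at once.
Both $\pi_t$ and $\pi$ are probability measures, so by dominated
convergence
\[
\sum_G|\pi_t(G)-\pi(G)|=2\sum_G\bigl(\pi(G)-\pi_t(G)\bigr)^+\to0 .
\]
Hence $\sum_G\varphi(G)\pi_t(G)\to\sum_G\varphi(G)\pi(G)$ for every
bounded $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) By Theorem \ref{thm:1}, the limit is the probability that the root
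has degree $k$ at time $U$. When its degree is $i$ and $U$ has not yet
occurred, the next child comes before $U$ with probability
$w(i)/(\ls+w(i))$. Hence $p_w$ is the law of $\deg(\emptyset,\T(U))$.

(b) By Theorem \ref{thm:1}, the limit is $\pi(G)$. Stop the chain $\T$
at time $U$. From a state $H$ it moves next to $H'$ with probability
$Q(H,H')/(\ls+W(H))$, and it is stopped at $H$ with probability
$\ls/(\ls+W(H))$. Multiplying along a history of $G$ and summing over
histories gives $\pi(G)=\pi_w(G)$.

These two computations also show that $p_w$ and $\pi_w$ are probability
distributions.

(c) The map $y\mapsto yv$ is a bijection from the vertices counted in
(b) onto those counted in (c).

It remains to check \eqref{steady}. Given $\tau_k\le U$, the time
$U-\tau_k$ is exponential of rate $\ls$ and independent of
$(\omega_{ky})_{y\in\cN}$. So the subtree of $\T(U)$ under the $k$th
child of the root has conditional law $\pi$. The left side of
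\eqref{steady} is therefore
\[
\sum_{k\ge1}\Pb(\tau_k\le U)\,\pi(G)=\hr(\ls)\,\pi(G)=\pi(G).\qedhere
\]
\end{proof}

\section{Asymptotic growth}

The growth rate of the tree was not an input to the proof, but it
follows from it. The case $\cA=\cG$ of \eqref{count} says that
$|\T(t)|\sim(\gamma/\ls)\,e^{\beta t}S(t)$. With Lemma \ref{lem:ratio}
this gives, almost surely,
\[
\frac{|\T(t+h)|}{|\T(t)|}\to e^{\ls h}\quad(h>0),
\qquad\text{and hence}\qquad
\frac{\log|\T(t)|}{t}\to\ls .
\]
The argument does not address the limit of $e^{-\ls t}|\T(t)|$, whose
positivity is governed by an $x\log x$ condition \cite{Nerman,JN}.
Theorems \ref{thm:1} and \ref{thm:2} do not need that limit, because
every error term above is compared with the random quantity $S(t)$
itself.

\end{document}
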